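# A Sharp, Order-Independent Threshold for Exact System Identification under Subspace Attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the identification of a partially observed linear system whose state is attacked through an unknown subspace, with probability $p$ at each time. Existing guarantees either retain a nonzero error or recover only a projection of the Markov parameters. Let $\nu$ be the nullity of the transfer matrix from attacks to observations. We prove that the entire transfer function can be recovered exactly, from one finite trajectory, whenever $p<1/(\nu+2)$. The system may be unstable and of any order, the attacks may be unbounded, and no system matrix needs to be known. The threshold is sharp for every $\nu$: once it is reached, two different systems can produce identically distributed data. In particular, a system with a left-invertible attack channel is identifiable if and only if $p<1/2$. When the channel has a stable left inverse with unit delay, we also give a streaming subgradient algorithm that estimates $k$ Markov parameters to accuracy $\varepsilon$ from a number of samples polylogarithmic in $1/\varepsilon$.

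## I. Introduction

An adversary who disturbs a system while it is being identified can imitate the response of a different system. Unlike independent noise, such a disturbance does not average out. Under full state observation, non-smooth estimators nevertheless recover the dynamics exactly [1], and they tolerate attack probabilities $p<1/2$ [2]. Recent extensions treat concurrent noise [3] and corrupted state records [4].

Partial observation is harder, because one attack contaminates many later measurements. Semi-parametric least squares [5] tolerates adversarial disturbances that do not react to recent inputs. For attacks that do react, Kim and Lavaei [6], [7] bound the error in the Markov parameters by $\mathcal O(\rho^s)$ when $p<1/(2s)$, where $\rho$ is the decay rate of the system. Higher accuracy thus requires rarer attacks.

To allow a constant attack probability, [7, Sec. III-B] and its sequel [8] confine the attack to the column space of a matrix $E$. They assume that $C$ and $E$ are known, that $CE$ has full column rank, and that its image meets the span of $CAE,\dots,CA^{s-1}E$ only at zero. Their bound decays when $p<\min\{1/2,1-\rho\}$, and it concerns only a linear transformation of the Markov parameters. This leaves the underlying question open: *for a given attack channel, how frequent can attacks be before the system itself cannot be identified?*

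Our answer involves the rank deficiency of the attack channel, which is known to govern perfectly undetectable attacks on a known plant [9], [10]. Related work on sparse unknown inputs concerns inversion of a known system [11] and blind recovery of $(A,B)$ [12].

**Contribution and Outline.** Section II defines the model and the attack nullity $\nu$.

1. Section III proves exact finite-time recovery of the whole system for $p<1/(\nu+2)$, using linear equations and a vote. Its main ingredient, Lemma 1, bounds the probability that a causal attacker can imitate another system throughout a time window.
2. Section IV proves that the threshold cannot be raised for any $\nu$, and that the exponential factor in the recovery time is unavoidable in general.
3. Section V gives a streaming estimator for subspace attacks, an extension left open in [7]. Under a stable invertibility assumption, it recovers the full Markov parameter matrix for every $p<1/2$.

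Section VI concludes. The lemmas are proved in the Appendix.

**Notation.** We identify a sequence $(v_t)_{t\ge0}$ with the formal power series $\sum_t v_tz^t$, so that $z$ is the unit delay. Congruence modulo $z^L$ means equality of the first $L$ coefficients. Ranks of rational matrices are taken over $\mathbb R(z)$. We write $\|\cdot\|_2$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\mathbf e_i$ for the $i$th coordinate vector.

## II. Problem Formulation

Consider the system
$$x_{t+1}=Ax_t+Bu_t+Ew_t,\qquad y_t=Cx_t+Du_t, \tag{1}$$
with $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$, $y_t\in\mathbb R^r$ and attack $w_t\in\mathbb R^e$. All five matrices are unknown, and only $u$ and $y$ are observed. We have
$$y=Gu+Hw+f, \tag{2}$$
where
$$G=D+zC(I-zA)^{-1}B,\qquad H=zC(I-zA)^{-1}E,\qquad f=C(I-zA)^{-1}x_0 .$$
Our goal is to recover $G$. It determines a minimal realization, as well as the Markov parameter matrix $G^*=[G_0\ \cdots\ G_{k-1}]$ of every order $k$.

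**Definition 1 (Attack nullity).** The attack nullity and the critical probability are
$$\nu=e-\operatorname{rank}H,\qquad p_c=\frac1{\nu+2}.$$

Thus $\nu$ counts the independent attack signals that leave no trace in the output. The channel is left-invertible when $\nu=0$. The condition $\operatorname{rank}(CE)=e$ of [7], [8] already implies $\nu=0$.

**Assumption 1 (Gaussian inputs).** The inputs $u_t\sim N(0,\sigma^2I_m)$ are independent, with $\sigma>0$.

**Assumption 2 (Probabilistic attack).** Let $(\xi_t)$ be independent Bernoulli$(p)$ variables, and let $\omega$ be the attacker's private randomness. The three objects $(x_0,\omega)$, $u$ and $\xi$ are independent. Let $\mathcal F_t$ be generated by $x_0$, $\omega$ and $(u_s,\xi_s)_{s<t}$. Then $w_t=\xi_tv_t$, where $v_t$ is any measurable function of $\mathcal F_t$ and $u_t$.

The attacker knows the system and the whole history, but not its own future opportunities. We assume neither stability nor a bound on $w_t$ until Section V.

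## III. Batch Estimation: Exact Identification below the Critical Probability

### A. The Voting Estimator

We first suppose that $n$ is known. An upper bound suffices, since a realization can be padded with zero states.

**Algorithm 1 (Voting estimator).** *Input:* order bound $n$, window length $L$, and $T=NL$ samples.

1. Split the data into $N$ consecutive windows, each indexed by $0,\dots,L-1$.
2. In each window, look for a scalar polynomial $a$ with $a_0=1$ and an $r\times m$ polynomial $b$, both of degree at most $n$, that solve the linear equations
$$(ay-bu)_t=0,\qquad t=n,\dots,L-1. \tag{3}$$
3. If (3) is solvable, the window votes for the rational matrix $b/a$ given by the minimum-norm solution. Otherwise it abstains.
4. Output a rational matrix $\hat G$ with the most votes, or $0$ if there are none.

A window is free of attacks with probability at least $(1-p)^L$. Such windows may be a tiny minority. We show that windows supporting any one false system are rarer still.

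**Lemma 1 (Causal cancellation).** *Let $\kappa\ge1$ be an integer and $p\le1/(\kappa+1)$. Let $W$ be a real vector space of scalar polynomials with $\dim W\le\kappa$. Let $X$ be independent of $\xi$. Let $q=q(X)$ be a polynomial of degree less than $L$ whose coefficient vector is Gaussian, with any mean and with covariance of rank at least $s$. If each $h^{(t)}\in W$ is a measurable function of $(X,\xi_0,\dots,\xi_{t-1})$, then*
$$\mathbb P\Big(q+\sum_{t<L}\xi_tz^th^{(t)}\equiv0 \bmod z^L\Big)\le\Big(\frac{\kappa}{\kappa+1}\Big)^s .$$

The bound does not depend on the degrees of the polynomials in $W$. This is why our threshold does not depend on $n$. When $W$ is spanned by monomials, the lemma is closely related to the comparison between spaced and consecutive seeds by Keich et al. [13]. For general $W$, an attack can also undo earlier cancellations or prepare later ones, and we use a potential function on subspaces.

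The next lemma is a form of parity-space decoupling [14]. It leaves the attacker only $\nu+1$ degrees of freedom.

**Lemma 2 (Decoupling).** *For every nonzero $r\times m$ rational matrix $\Delta$, there is a polynomial row vector $\ell$ such that $\ell\Delta\neq0$ and $\ell H$ has at most $\nu+1$ nonzero entries. Moreover, $\ell$, $\ell G$ and $\ell H$ are polynomial of degree at most $n$, and $\ell f$ is a polynomial of degree less than $n$ for every $x_0$.*

The proofs are in Appendices A and B. We now state the main theorem.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold with $p<p_c$. If*
$$L\ge\max\Big\{(m+1)(2n+1),\ \frac{6n+3(\nu+2)}{1-p/p_c}\Big\}, \tag{4}$$
*then the output of Algorithm 1 satisfies*
$$\mathbb P(\hat G\ne G)\le(N+1)\exp\big(-N(1-p)^L/9\big). \tag{5}$$

*Proof.* Steps 1 and 2 concern a single window. We condition on the history before it and restart the time index, so that (2) holds with a fixed initial state. Note that (3) is equivalent to
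$$ay-bu\equiv c \bmod z^L\quad\text{for some polynomial vector } c \text{ with }\deg c<n. \tag{6}$$

*Step 1: If $\xi$ vanishes on the window, the window almost surely votes for $G$.*

Let $a^*=\det(I-zA)$ and $b^*=a^*G$. Both are polynomial of degree at most $n$, and $a^*f$ is polynomial of degree less than $n$. Hence $(a^*,b^*)$ solves (6).

Let $(a,b)$ be any solution. Eliminating $y$ between the two instances of (6) gives
$$\big((ab^*-a^*b)u\big)_t=0,\qquad t=2n,\dots,L-1 .$$
Consider the matrix whose columns stack $u_t,\dots,u_{t-2n}$ for these values of $t$. By (4), it has full row rank for the input with $u_{i(2n+1)-1}=\mathbf e_i$, $i=1,\dots,m$, and all other terms zero. One of its maximal minors is therefore a nonzero polynomial in $u$, so it has full row rank almost surely. It follows that $ab^*=a^*b$, that is, $b/a=G$.

*Step 2: For each fixed $G'\ne G$, the window votes for $G'$ with probability at most $(1-p_c)^{L-6n}$.*

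We may assume that $G'=b'/a'$, with $a'_0=1$ and degrees at most $n$, since otherwise no window can vote for it. Apply Lemma 2 to $\Delta=G-G'$, and set
$$g=a'\ell\Delta=a'\ell G-\ell b',\qquad h=a'\ell H .$$
Then $g$ is a nonzero polynomial row of degree at most $2n$. The entries of $h$ span a real space $W$ of dimension at most $\nu+1$.

If the window votes for $G'$, then (6) holds with $b=aG'$, so $\Delta u+Hw+f\equiv c/a$ modulo $z^L$. Multiplying by $a'\ell$ gives
$$gu+hw\equiv P/a \bmod z^L,\qquad P=a'\ell c-aa'\ell f,\qquad \deg P<3n. \tag{7}$$

The fraction $P/a$ depends on the data, but it is determined by its first $4n$ coefficients. Indeed, suppose that two fractions with these degree bounds agree modulo $z^{4n}$. Then $P\tilde a-\tilde Pa$ is divisible by $z^{4n}$ and has degree less than $4n$, so it is zero.

The first $4n$ coefficients of $gu+hw$ are $\mathcal F_{4n}$-measurable. Conditionally on $\mathcal F_{4n}$, therefore, either (7) is impossible or its right-hand side is a fixed series. In the latter case, coefficients $4n,\dots,L-1$ of (7) read
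$$q+\sum_{t<L-4n}\xi_{4n+t}\,z^t\,hv_{4n+t}\equiv0\bmod z^{L-4n},$$
where $q$ is a fixed polynomial plus the truncation of $g\sum_t u_{4n+t}z^t$.

Let $g_j$ be the first nonzero coefficient of $g$, so $j\le2n$. For $j\le t<L-4n$, the coefficient $q_t$ contains the term $g_ju_{4n+t-j}$, and this input appears in no earlier coefficient. Thus $q$ is Gaussian with covariance of rank at least $L-6n$. Lemma 1, with $\kappa=\nu+1$ and $X=(u_{4n},\dots,u_{L-1})$, proves the claim.

*Step 3: Counting the votes.*

Let $\theta=(1-p)^L$. Bernoulli's inequality gives $1-p\ge(1-p_c)^{p/p_c}$. Together with (4), this yields
$$\frac{(1-p_c)^{L-6n}}{\theta}\le(1-p_c)^{L(1-p/p_c)-6n}\le(1-p_c)^{3/p_c}<\frac1{20}.$$
We may assume $\theta N\ge4$, since otherwise the right-hand side of (5) exceeds one. By Step 1 and the Chernoff bound, $G$ receives more than $\theta N/2$ votes, except with probability $\exp(-\theta N/8)$.

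If window $i$ casts a false vote, let $S_i$ be the number of later windows that cast the same vote. Otherwise let $S_i=0$. The vote of window $i$ is part of the history of each later window. Applying Step 2 successively gives $\mathbb E[2^{S_i}]\le(1+\theta/20)^N$, and hence
$$\mathbb P(S_i\ge\theta N/4)\le\exp\Big(\frac{\theta N}{20}-\frac{\theta N\log2}{4}\Big)\le\exp(-\theta N/9).$$
Outside these $N+1$ exceptional events, every false system receives fewer than $1+\theta N/4\le\theta N/2$ votes. This proves (5). ∎

**Corollary 1.** *There is a single estimator, using no knowledge of $n$, $e$, $\nu$ or $p$, with the following property. For every system and attack satisfying Assumptions 1 and 2 with $p<p_c$, it almost surely outputs $G$ for all sufficiently large $T$.*

*Proof.* Run Algorithm 1 with $L=\lfloor\frac12\log_2T\rfloor$, $N=\lfloor T/L\rfloor$ and order bound $\lfloor\sqrt L\rfloor$. For large $T$, the order bound is valid and (4) holds. Since $(1-p)^L\ge T^{-1/2}$, the bounds (5) are summable over $T$. The Borel–Cantelli lemma completes the proof. ∎

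*Remark 1.* Theorem 1 gives zero error with probability $1-\delta$ after
$$T=\mathcal O\big(L(1-p)^{-L}(pL+\log(2/\delta))\big)$$
samples, using polynomially many arithmetic operations in the size of the data. After dependent columns of $E$ are deleted, $\nu\le n$. Exciting one input at a time reduces the problem to $m$ single-input problems with the same $H$. For $p/p_c$ bounded away from one, the total recovery time is then $m\,\mathrm{poly}(n)\exp(\mathcal O(pn))\log(2/\delta)$.

*Remark 2.* Of the structural hypotheses in [7], [8], the condition $\operatorname{rank}(CE)=e$ alone suffices for exact recovery of $G$ at every $p<1/2$. For unrestricted attacks, $E=I_n$ and $\nu=n-\operatorname{rank}C$. Full observation therefore gives the familiar value $p_c=1/2$.

### B. Polynomial Recovery Time for Few Attack Channels

When $p<1/(2e)$, the exponential factor can be removed at the price of a combinatorial search. For $e=1$, this covers every $p<1/2$.

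**Theorem 2.** *Suppose that Assumption 1 holds. Let $N_T$ be the number of times $t<T$ with $w_t\neq0$, and let $d_0=(n+r)(n+m)+ne$. Among all models (1) of dimensions $(n,e)$, initial states and attacks that reproduce the first $T$ samples, choose one with the fewest attack times. Almost surely, if $T>2eN_T+4n+d_0$, its transfer function is $G$.*

*Proof.* Suppose that the chosen model has $G'\ne G$. Then
$$(G'-G)u\equiv Hw-H'w'+f-f' \bmod z^T .$$
Since $G'-G$ has order at most $2n$, it has a nonzero coefficient of index at most $2n$. The left-hand side is therefore a linear function of $u$ of rank at least $T-2n$.

Fix the supports of $w$ and $w'$ and the $d_0$ matrix entries of the chosen model. The right-hand side then lies in a fixed subspace of dimension at most $2eN_T+2n$. Hence $u$ lies in a subspace of $\mathbb R^{mT}$ of codimension greater than $d_0$. As the $d_0$ entries vary, these subspaces sweep out a semialgebraic set of dimension less than $mT$, which is a null set. There are only finitely many pairs of supports. ∎

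Under Assumption 2 with $p<1/(2e)$, Hoeffding's inequality shows that $T=\mathcal O\big(\frac{d_0}{1-2ep}+\frac{e^2\log(1/\delta)}{(1-2ep)^2}\big)$ samples suffice with probability $1-\delta$.

## IV. Fundamental Limits: Attack Probability and Recovery Time

We now show that Theorem 1 stops at the right place. The attacker uses a set $\mathcal A$ of real attack times, and simulates a set $\mathcal B$ of times at which a different system would have been attacked.

**Lemma 3 (Symmetric schedule).** *Let $\kappa\ge1$ be an integer and $p\ge1/(\kappa+1)$. From $(\xi,\omega)$ one can construct disjoint random sets $\mathcal A,\mathcal B\subseteq\{0,1,\dots\}$ with the following properties.*

1. *Every $t\in\mathcal A$ has $\xi_t=1$. Whether $t\in\mathcal A$ is determined by $(\omega,\xi_0,\dots,\xi_t)$. When $t\in\mathcal A$, these variables also determine $\mathcal B\cap[0,t]$.*
2. *The union $\mathcal A\cup\mathcal B$ meets $[s-\kappa,s-1]$ for every $s\ge\kappa$.*
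3. *The pairs $(\mathcal A,\mathcal B)$ and $(\mathcal B,\mathcal A)$ have the same law.*

The proof is in Appendix C. Let $O_\kappa$ be the matrix with block rows $CE,CAE,\dots,CA^{\kappa-1}E$.

**Theorem 3.** *Consider two systems with zero initial states, the same attack channel $H$, and transfer functions $G$ and $G'$. In each of the following cases, there are attacks satisfying Assumption 2 under which the two infinite trajectories $(u,y)$ have the same law.*

*(a) $p\ge1/2$, and $G'=G+HS$ for a constant matrix $S$.*

*(b) $p\ge1/(\kappa+1)$, the matrix $O_\kappa$ has full row rank, and $G'\equiv G \bmod z^\kappa$.*

*Proof.* (a) By discarding opportunities at random, we may assume $p=1/2$. Attack the first system with $w_t=\xi_tSu_t$ and the second with $w_t=-\xi_tSu_t$. The outputs are $Gu+H\tilde w$ with $\tilde w_t=\xi_tSu_t$ and $\tilde w_t=(1-\xi_t)Su_t$, respectively. Their joint laws with $u$ coincide.

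(b) Let $\Delta=G'-G$, and take $\mathcal A,\mathcal B$ from Lemma 3. Set $\bar v_t=0$ outside $\mathcal A\cup\mathcal B$. For $t\in\mathcal A\cup\mathcal B$, in increasing order, let $\bar v_t$ be the minimum-norm solution of
$$\Big(H\sum_{i\le t}\bar v_iz^i\Big)_{t+j}=(\Delta u)_{t+j},\qquad j=1,\dots,\kappa. \tag{8}$$
The coefficient matrix of $\bar v_t$ is $O_\kappa$, so a solution exists. Since $z^\kappa$ divides $\Delta$, this solution depends only on $u_0,\dots,u_t$ and $(\mathcal A\cup\mathcal B)\cap[0,t]$.

We claim that $(H\bar v)_s=(\Delta u)_s$ for every $s$. If $\mathcal A\cup\mathcal B$ has an element before $s$, the latest such element is at least $s-\kappa$. The claim then follows from (8) and $H_0=0$. Otherwise $s<\kappa$, and both sides vanish.

Let $\bar v^{\mathcal A}$ and $\bar v^{\mathcal B}$ be the restrictions of $\bar v$ to the two sets. Attack the first system with $\bar v^{\mathcal A}$ and the second with $-\bar v^{\mathcal A}$. Both attacks are admissible by property 1. The outputs are
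$$Gu+H\bar v^{\mathcal A}\qquad\text{and}\qquad G'u-H\bar v^{\mathcal A}=Gu+H\bar v^{\mathcal B}.$$
The sets are independent of $u$, and $\bar v$ depends on them only through their union. Property 3 completes the proof. ∎

**Corollary 2.** *For every $\nu\ge0$, the transfer function can be estimated consistently over all systems of attack nullity $\nu$ and all admissible attacks if and only if $p<1/(\nu+2)$. Moreover, when $p\ge p_c$, each of the following systems, started from zero, is indistinguishable from another system of the same order and nullity:*

- *every system with $\nu=0$ and $e\ge1$;*
- *every single-output system with invertible $O_e$, which is the generic case when $e\le n$.*

*Proof.* Sufficiency is Corollary 1. In the first case, replace $B$ by $B+ES$ with $S\ne0$. Then $HS\ne0$, and Theorem 3(a) applies.

In the second case, $\nu=e-1$. Replace $B$ by $B+EO_e^{-1}\mathbf e_eS$, where $S$ is a nonzero row. This preserves $G_0,\dots,G_{e-1}$ and adds $S$ to $G_e$, so Theorem 3(b) applies with $\kappa=e$. Such systems exist for every $e$, for example with $H=[z\ \cdots\ z^e]$. ∎

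*Remark 3.* The obstruction does not rely on instability or very large attacks. Take the shift registers with $H=[z\ \cdots\ z^\kappa]$ and $G'=-G=bz^{\kappa+1}$, where $b>0$. Each coordinate of $\bar v_t$ is then either zero or $2b$ times a past input.

If attack coordinates must be bounded by $\eta$, choose $b=\eta/(2\sigma\sqrt{2\log(2T/\delta)})$ and clip them. Clipping occurs before time $T$ with probability at most $\delta$. Thus, even with bounded attacks, the worst-case error at $p\ge p_c$ decays no faster than $1/\sqrt{\log T}$. Below $p_c$, it is zero with high probability after finite time.

The next theorem shows that the factor $\exp(\mathcal O(pn))$ in Remark 1 is necessary in general, up to the constant in the exponent.

**Theorem 4.** *For every $n\ge2$, there are two nilpotent systems of order $n$ with $\nu=0$ and $\|G_n-G_n'\|_2=2$, and admissible attacks on them, such that any test that is correct with probability at least $3/4$ on both needs $T\ge\frac12(1-p)^{-(n-1)}$ samples.*

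*Proof.* Take $C=E=I_n$, $B=\mathbf e_1$, $D=0$ and $x_0=0$. Let $A\mathbf e_j=\mathbf e_{j+1}$ for $j<n-1$, $A\mathbf e_{n-1}=\pm\mathbf e_n$ and $A\mathbf e_n=0$. Then $G_n=\pm\mathbf e_n$.

Under the attack $w_t=-\xi_tAx_t$, the sign affects only the last coordinate of $x_t$. That coordinate is zero for $t<n$ and equals $\pm u_{t-n}\prod_{j=1}^{n-1}(1-\xi_{t-j})$ afterwards. The two laws of $T$ samples are therefore within total variation distance $T(1-p)^{n-1}$. The test requires this distance to be at least $1/2$. ∎

## V. Streaming Estimation: Preconditioned Subgradient Descent

Algorithm 1 uses exact equality tests, and its windows are longer than the system order. We now give an estimator of $G^*$ that needs neither feature, under an additional assumption.

**Assumption 3 (Stable invertibility).** The matrix $A$ has spectral radius less than one, and $FH=zI_e$ for some power series $F$ with exponentially decaying coefficients.

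The estimator does not use $F$. For stable $A$, the assumption says that $H(z)/z$ has full column rank on the closed unit disk, which is generic when $e<r\le n$ [15]. It also includes the setting of [7], [8] whenever their truncated tail is small. There, a constant matrix $H^*$ satisfies $H^*H=z(I+\sum_{j\ge s}H^*CA^jEz^j)$. If $\sum_{j\ge s}\|H^*CA^jE\|_2<1$, a Neumann series provides $F$.

Define
$$\alpha=(H-zCE)F/z,\qquad \beta=(I-\alpha)G,\qquad \chi=(I-\alpha)C(I-zA)^{-1}.$$
Then $\alpha_0=0$ and $(I-\alpha)H=zCE$, so (2) becomes
$$y=\alpha y+\beta u+zCEw+\chi x_0. \tag{9}$$
Once past outputs are included as regressors, each attack corrupts only one equation.

Let $c\ge1$ and $\rho\in(0,1)$ be known constants with $\|[\alpha_j\ \beta_j\ \chi_j]\|_F\le c\rho^j$ for all $j$, and put $R=c/(1-\rho)$. For a lag $K\ge k$, let $\phi_t\in\mathbb R^d$ stack $y_{t-1},\dots,y_{t-K},u_t,\dots,u_{t-K}$, so that $d=Kr+(K+1)m$.

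Given an accuracy $\varepsilon>0$, a confidence parameter $\delta\in(0,1/2]$ and a signal bound $\Gamma$, set
$$\epsilon_0=\frac{\sigma\varepsilon}{4(1+3R)^k},\qquad Y=\frac{(K+1)R^2\Gamma^2}{\epsilon_0^2},\qquad \Lambda=\log(4+4Y),\qquad \gamma=\frac{1-2p}{64d\Lambda\log(2/\delta)},$$
$$\lambda=\frac{\gamma(1-2p)}2,\qquad M=\frac{4d\Lambda}{\lambda},\qquad \tau=k\Big\lceil\frac{2\log(2(M+1)/\delta)}{(1-p)^{k-1}}\Big\rceil .$$

**Algorithm 2 (Preconditioned subgradient descent).** Initialize $\Theta=0\in\mathbb R^{r\times d}$ and $Q=R^{-2}I_d$. For $t=K,K+1,\dots$:

1. Compute $\mu_t=(\phi_t^TQ^{-1}\phi_t)^{1/2}$. If $\mu_t\le\epsilon_0$, make no update.
2. Otherwise, let $\psi=\phi_t/\mu_t$. Let $s$ be the unit vector along $y_t-\Theta\phi_t$, or zero if this residual vanishes. Update
$$\Theta\leftarrow\Theta+\gamma s\psi^TQ^{-1},\qquad Q\leftarrow Q+\lambda\psi\psi^T .$$
3. Stop after $\tau$ consecutive steps without an update. Write $\Theta=[\hat\alpha_1\cdots\hat\alpha_K\ \hat\beta_0\cdots\hat\beta_K]$. Output the matrix $\hat G^*$ formed by the first $k$ coefficients of $\hat G=(I-\hat\alpha)^{-1}\hat\beta$.

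The update is the subgradient step of [7], applied to a long autoregression [16] with a preconditioner of online Newton type [17]. Updating only in uncertain directions, and counting updates by a volume argument, come from ellipsoid methods for contextual search [18]. See [19], [20] for that problem with noisy feedback.

**Theorem 5.** *Suppose that Assumptions 1–3 hold with $p<1/2$. Choose $K\ge k$ so that $R\Gamma\rho^K\le\gamma\epsilon_0$, and let $T^*=K+(M+1)\tau$. Let $\mathcal E$ be the event that $\|x_0\|_2\le\Gamma$ and $\|(u_t,y_t)\|_2\le\Gamma$ for all $t\le T^*$. With probability at least $\mathbb P(\mathcal E)-\delta$, Algorithm 2 stops by time $T^*$ and $\|\hat G^*-G^*\|_2\le\varepsilon$.*

*Proof.* Let $\Theta^*=[\alpha_1\cdots\alpha_K\ \beta_0\cdots\beta_K]$, so $\|\Theta^*\|_F\le R$. On $\mathcal E$, truncating (9) gives
$$y_t=\Theta^*\phi_t+CEw_{t-1}+\zeta_t,\qquad\|\zeta_t\|_2\le R\Gamma\rho^K\le\gamma\epsilon_0 \tag{10}$$
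for $K\le t\le T^*$.

*Step 1: On $\mathcal E$, there are at most $M$ updates.*

Since $\psi^TQ^{-1}\psi=1$, each update multiplies $\det Q$ by $1+\lambda$. It increases $\operatorname{tr}(R^2Q)$ by at most $\lambda Y$. After $i$ updates, the arithmetic–geometric mean inequality gives $(1+\lambda)^i\le(1+i\lambda Y/d)^d$. With $x=i\lambda/d$, this implies
$$x/2\le\log(1+x)+\log(1+Y)\le x/4+\Lambda .$$
Thus $i\le M$, and the algorithm stops by time $T^*$.

*Step 2: The weighted error stays bounded.*

Let $Z=\Theta-\Theta^*$ and $V=\operatorname{tr}(ZQZ^T)$. Initially $V\le1$. An update at time $t$ changes $V$ to
$$V^+=V+2\gamma s^TZ\psi+\gamma^2\|s\|_2^2+\lambda\|Z\psi+\gamma s\|_2^2 .$$
Put $h_t=\|Z\psi\|_2\le\sqrt V$. We always have $s^TZ\psi\le h_t$. If $\xi_{t-1}=0$, the residual is $\zeta_t-Z\phi_t$, so $s^TZ\phi_t\le2\|\zeta_t\|_2-\|Z\phi_t\|_2$. By (10) and $\mu_t>\epsilon_0$, both cases satisfy
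$$s^TZ\psi\le(2\xi_{t-1}-1)h_t+2\gamma$$
on $\mathcal E$. If also $V\le4$, the last term of $V^+$ is at most $4\lambda h_t+\gamma^2$. Therefore
$$V^+\le V+4\gamma h_t(\xi_{t-1}-p)+6\gamma^2. \tag{11}$$

Both $h_t$ and the decision to update are determined by $x_0$, $\omega$, $u_0,\dots,u_t$ and $\xi_0,\dots,\xi_{t-2}$, which are independent of $\xi_{t-1}$. The partial sums of $4\gamma\min\{h_t,2\}(\xi_{t-1}-p)$ over the first $\lfloor M\rfloor$ updates thus form a martingale. Its increments have conditional range at most $8\gamma$.

Our parameters satisfy $\gamma^2M=1/(8\log(2/\delta))$. By the maximal Azuma–Hoeffding inequality, the martingale ever exceeds $2$ with probability at most $\delta/2$. Since $6\gamma^2M\le1$, induction on (11) shows that otherwise, on $\mathcal E$, we have $V\le4$ throughout. As $Q\succeq R^{-2}I$, it follows that
$$\|\Theta\|_F\le3R,\qquad\text{and}\qquad\|Z\phi_t\|_2\le2\epsilon_0\ \text{ at every step without an update.} \tag{12}$$

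*Step 3: An inaccurate estimate cannot remain unchanged for $\tau$ steps.*

Fix $i\in\{0,\dots,\lfloor M\rfloor\}$. Let $t_i$ be the first step after the $i$th update, if that update occurs, with $t_0=K$. This is a stopping time for $(\mathcal F_t)$. Condition on the history at $t_i$, and freeze the values of $Z,\hat\alpha,\hat\beta$ at that time. Define
$$\Delta=(\hat\alpha-\alpha)G+\hat\beta-\beta=(I-\hat\alpha)(\hat G-G).$$

Split the next $\tau$ steps into blocks of length $k$. For a block $[t,t+k-1]$, the event $\xi_t=\dots=\xi_{t+k-2}=0$ has conditional probability $(1-p)^{k-1}$ and is independent of the block's inputs. On this event, (1) gives
$$Z\phi_{t+k-1}=\sum_{j<k}\Delta_ju_{t+k-1-j}+(\text{an }\mathcal F_t\text{-measurable vector}).$$

Suppose that $\|[\Delta_0\cdots\Delta_{k-1}]\|_2>4\epsilon_0/\sigma$. The projection of the right-hand side on some unit vector is then Gaussian with standard deviation greater than $4\epsilon_0$. Its absolute value exceeds $2\epsilon_0$ with probability at least $1/2$. The probability that $\|Z\phi_t\|_2\le2\epsilon_0$ at all $\tau$ steps is therefore at most
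$$\big(1-\tfrac12(1-p)^{k-1}\big)^{\tau/k}\le\frac{\delta}{2(M+1)} .$$
Take a union bound over $i$ and combine it with (12). With probability at least $\mathbb P(\mathcal E)-\delta$, the final estimate satisfies (12) and $\|\Delta_j\|_2\le4\epsilon_0/\sigma$ for all $j<k$.

Finally, let $S_j=\sum_{i\le j}\|\hat G_i-G_i\|_2$, with $S_{-1}=0$. The identity $\hat G-G=\Delta+\hat\alpha(\hat G-G)$ gives $S_j\le(1+3R)S_{j-1}+4\epsilon_0/\sigma$. Hence
$$\|\hat G^*-G^*\|_2\le S_{k-1}\le(1+3R)^k\,4\epsilon_0/\sigma=\varepsilon.\qquad ∎$$

*Remark 4.* Under the sub-Gaussian assumption of [7], taking $\Gamma$ to be a system-dependent multiple of $\sqrt{\log(T^*/\delta)}$ gives $\mathbb P(\mathcal E)\ge1-\delta$. With the system constants fixed, we can take $K$ and $\Lambda$ of order $k+\log(1/\varepsilon)$, up to logarithmic factors. Then
$$T^*=\tilde{\mathcal O}\Big(\frac{k(m+r)^2\,(k+\log(1/\varepsilon))^4}{(1-2p)^2(1-p)^{k-1}}\Big),$$
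where $\tilde{\mathcal O}$ hides powers of logarithms of $k$, $m$, $r$, $1/\delta$, $1/(1-2p)$ and $\log(1/\varepsilon)$. The order $n$ enters only through $c$, $\rho$ and $\Gamma$.

By comparison, the bound in [7, Thm. 2] requires at least order $\varepsilon^{-2}$ samples to estimate a projection of $G^*$. The systems in Theorem 4 satisfy Assumption 3 with $F=I-zA$. Taking $n=k-1$ there shows that the factor $(1-p)^{-(k-1)}$ is necessary up to a constant.

## VI. Conclusion

A partially observed linear system under randomly timed subspace attacks can be identified exactly whenever $p<1/(\nu+2)$, and no larger threshold is valid for any nullity $\nu$. The guaranteed tolerance depends on the number of attack signals that the sensors cannot see, and not on the system order. Each added sensor that raises the rank of the attack channel lowers $\nu$ by one.

Three questions remain open. First, the threshold is exact for each nullity class and for the individual systems in Corollary 2, but other individual systems may tolerate more frequent attacks. Second, for fixed $e$, we do not know whether a recovery time polynomial in $n$ is possible throughout $1/(2e)\le p<p_c$. Third, Theorem 1 assumes noiseless measurements, as [6]–[8] do, and we have not established a quantitative version under persistent noise.

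## Appendix

### A. Proof of Lemma 1

*Weights.* Let $a_j=j/(j+1)$ for $j=0,\dots,\kappa$. We first show that every $J\subseteq\{1,\dots,\kappa\}$ satisfies
$$p+(1-p)\prod_{j\in J}a_{j-1}\le\prod_{j\in J}a_j. \tag{13}$$
Write $P=\prod_Ja_j$ and $Q=\prod_Ja_{j-1}$. The left-hand side is nondecreasing in $p$, so it suffices to prove $(\kappa+1)P\ge1+\kappa Q$.

We use induction on $\kappa$, the case $\kappa=0$ being trivial. If $\kappa\notin J$, add $P\ge Q$ to the induction hypothesis. If $\kappa\in J$, let $P'$ and $Q'$ be the products over $J\setminus\{\kappa\}$. Then
$$(\kappa+1)P=\kappa P'\ge1+(\kappa-1)Q'=1+\kappa Q .$$

*Cancellable residuals.* Identify polynomials modulo $z^L$ with $\mathbb R^L$, and let $W_t$ be the image of $z^tW$. For a set $\mathcal S$ of binary patterns $(\xi_t,\dots,\xi_{L-1})$, let $\mathcal S^0$ and $\mathcal S^1$ be its sets of continuations after $\xi_t=0$ and $\xi_t=1$. Define subspaces recursively by
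$$U_t(\mathcal S)=U_{t+1}(\mathcal S^0)\cap\big(U_{t+1}(\mathcal S^1)+W_t\big). \tag{14}$$
Here $U_L(\mathcal S)=\{0\}$ if $\mathcal S$ contains the empty pattern, and $U_L(\emptyset)=\mathbb R^L$.

Backward induction shows the following: if a causal strategy, started at time $t$, cancels a residual on every pattern in $\mathcal S$, then that residual lies in $U_t(\mathcal S)$.

*A potential on subspaces.* The order of a nonzero polynomial is the index of its first nonzero coefficient. For a subspace $U$, let $\operatorname{lead}U$ be the set of orders of its nonzero elements. By Gaussian elimination, the projection of $U$ onto the coordinates $0,\dots,x$ has dimension $|\operatorname{lead}U\cap[0,x]|$. In particular, $|\operatorname{lead}U|=\dim U$.

Let $\mathcal D=\operatorname{lead}W$. Then $|\mathcal D|\le\kappa$ and $\operatorname{lead}W_t=(t+\mathcal D)\cap[0,L-1]$. Define
$$j_t(x)=|\{i\in\mathcal D:t+i\le x\}|,\qquad\Phi_t(U)=\prod_{x\in\operatorname{lead}U}a_{j_t(x)} .$$
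We claim that, for every $t$ and $\mathcal S$,
$$\mathbb P\big((\xi_t,\dots,\xi_{L-1})\in\mathcal S\big)\le\Phi_t(U_t(\mathcal S)). \tag{15}$$
This holds at $t=L$. For the backward induction step, abbreviate (14) as $U=U^0\cap(U^1+W_t)$. Put
$$\Omega=\operatorname{lead}U\setminus(t+\mathcal D),\qquad \Pi=\prod_{x\in\Omega}a_{j_t(x)},\qquad J=\{j_t(x):x\in\operatorname{lead}U\cap(t+\mathcal D)\}.$$
The map $j_t$ is injective on $t+\mathcal D$, with values in $\{1,\dots,\kappa\}$. Also, $j_{t+1}=j_t-1$ on $t+\mathcal D$, and $j_{t+1}=j_t$ elsewhere. Since $U\subseteq U^0$ and all weights lie in $[0,1]$,
$$\Phi_t(U)=\Pi\prod_{j\in J}a_j,\qquad\Phi_{t+1}(U^0)\le\Phi_{t+1}(U)=\Pi\prod_{j\in J}a_{j-1}. \tag{16}$$

Next, $U^1+W_t$ contains both $U$ and $W_t$. Its set of orders therefore contains the disjoint sets $\Omega$ and $\operatorname{lead}W_t$. Projecting onto the coordinates $0,\dots,x$ and using subadditivity of dimension gives
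$$|\Omega\cap[0,x]|+|\operatorname{lead}W_t\cap[0,x]|\le|\operatorname{lead}U^1\cap[0,x]|+|\operatorname{lead}W_t\cap[0,x]| .$$
Hence, for each $i\le|\Omega|$, the $i$th smallest element of $\operatorname{lead}U^1$ exists and is at most the $i$th smallest element of $\Omega$. The weight $a_{j_{t+1}(x)}$ is nondecreasing in $x$ and at most one, so
$$\Phi_{t+1}(U^1)\le\Pi. \tag{17}$$
By the induction hypothesis, (16), (17) and (13), the probability of $\mathcal S$ is at most
$$(1-p)\Phi_{t+1}(U^0)+p\,\Phi_{t+1}(U^1)\le\Pi\Big((1-p)\prod_{j\in J}a_{j-1}+p\Big)\le\Phi_t(U).$$
This proves (15).

*Conclusion.* Let $\mathcal S(X)$ be the set of patterns on which the given strategy cancels $q(X)$. Then $q(X)\in U_0(\mathcal S(X))$. There are only finitely many subspaces $U_0(\mathcal S)$, and $q$ almost surely avoids all those of dimension less than $s$. Thus $\dim U_0(\mathcal S(X))\ge s$ almost surely.

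Every weight is at most $\kappa/(\kappa+1)$, and $X$ is independent of $\xi$. By (15), the probability of cancellation given $X$ is at most $(\kappa/(\kappa+1))^s$. Taking expectations completes the proof. ∎

### B. Proof of Lemma 2

Let $\Delta^\circ$ be a nonzero column of $\Delta$. By basis exchange over $\mathbb R(z)$, there is a set $J$ of $\max\{\operatorname{rank}H-1,0\}$ column indices such that $[H_J\ \Delta^\circ]$ has full column rank. Choose a row set $\mathcal I$ that gives a nonzero maximal minor. Define the row $\ell$ by
$$\ell v=\det(I-zA)\,\det\big([H_J\ v]_{\mathcal I}\big).$$
Then $\ell\Delta^\circ\neq0$ and $\ell H_J=0$. Hence $\ell H$ has at most $e-|J|\le\nu+1$ nonzero entries.

For $v=C(I-zA)^{-1}b+d$, the Schur complement formula gives
$$\ell v=\det\begin{bmatrix}I-zA&-zE_J&-b\\ C_{\mathcal I}&0&d_{\mathcal I}\end{bmatrix}.$$
If $d$ is constant and $b$ has degree at most one, only the first $n$ rows depend on $z$, and they do so affinely. The determinant is then a polynomial of degree at most $n$. This covers the coordinate vectors and the columns of $G$ and $H$.

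For $v=f$, we have $b=x_0$ and $d=0$. Expanding along the last column removes one of the first $n$ rows, so the degree is at most $n-1$. ∎

### C. Proof of Lemma 3

By discarding opportunities at random, we may assume $p=1/(\kappa+1)$.

*Construction of $\mathcal A$.* For $t=0,\dots,\kappa-1$, if $\mathcal A$ is still empty and $\xi_t=1$, add $t$ to $\mathcal A$ with probability $(\kappa+1)/(2\kappa-t)\le1$. Each such $t$ is then selected with probability $1/(2\kappa)$, and none is selected with probability $1/2$. Set a counter $c_\kappa=t+1$ if $t$ was selected, and $c_\kappa=0$ otherwise.

For $t\ge\kappa$, add $t$ to $\mathcal A$ exactly when $\xi_t=1$, and set
$$c_{t+1}=\begin{cases}\max\{c_t-1,0\},&\xi_t=0,\\ \kappa,&\xi_t=1,\ c_t>0,\\ \text{a fresh uniform element of }\{1,\dots,\kappa\},&\xi_t=1,\ c_t=0.\end{cases}$$
The times $t\ge\kappa$ split into alternating maximal runs. We call a run *busy* if $c_t>0$ on it and *idle* if $c_t=0$ on it. The first run is busy with probability $1/2$.

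*Both types of run have the same length distribution.* An idle run ends with probability $p$ at each step. A busy run begins with a counter that is uniform on $\{1,\dots,\kappa\}$.

Suppose that $c_t$ has this uniform law. Then $c_{t+1}$ takes each value $0,\dots,\kappa-1$ with probability $(1-p)/\kappa=p$, and takes the value $\kappa$ with probability $p$. So the run ends with probability $p$. Conditionally on its continuing, the counter is again uniform on $\{1,\dots,\kappa\}$. Both lengths are therefore geometric with parameter $p$.

*Construction of $\mathcal B$.* Assign to each busy run the element of $\mathcal A$ that starts it and the elements of $\mathcal A$ inside it. The *mark* of the run consists of its length and the positions of these elements relative to its start. Let $\mathcal L_0$ be the law of the mark of a busy first run, and let $\mathcal L$ be the law for any later busy run.

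When an idle run ends, use private randomness to draw a mark for it from $\mathcal L$, conditioned on the run's length. Use $\mathcal L_0$ instead if it is the first run. Add the positions specified by this mark to $\mathcal B$.

*Verification.* The elements assigned to a run $[s,s']$ lie in $[s-1,s'-1]$, or in $[0,s'-1]$ for the first run. These ranges are disjoint for distinct runs, so $\mathcal A\cap\mathcal B=\emptyset$.

An element of $\mathcal A$ lies before time $\kappa$, in a busy run, or at the last step of an idle run. In each case, all earlier elements of $\mathcal B$ belong to idle runs that are known to have ended by that time. This proves property 1.

A counter is positive at time $s$ only if an element assigned to its run lies in $[s-\kappa,s-1]$. Every mark has this covering property, including those drawn for idle runs. This proves property 2.

Finally, condition on the type of the first run. By the strong Markov property and the equality of the length distributions, the successive marks are independent, with laws $\mathcal L_0,\mathcal L,\mathcal L,\dots$, whichever type comes first. Changing that type while keeping the marks interchanges $\mathcal A$ and $\mathcal B$. The two types are equally likely, which proves property 3. ∎
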